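\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathrm T}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L_m}
\newcommand{\VL}{\widetilde L_m}

\begin{document}

\title[Wro\'nskians at infinity]{Wro\'nskians at infinity and Broadhurst--Roberts quadratic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Bessel moments, Feynman integrals, bilinear concomitants, Bernoulli numbers.\\
\indent\textit{Subject Classification (AMS 2020)}: 11B68, 33C10, 34M35}

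\begin{abstract}
We give a short, self-contained proof of the Broadhurst--Roberts quadratic relations for Bessel moments and of Zhou's off-shell generalization, including his explicit matrices and determinants. The bilinear concomitant of two off-shell moments does not depend on the momentum. We evaluate it at infinite momentum, where each moment is described by a polynomial in a logarithm. Euler's reflection formula then supplies the Bernoulli numbers, and the binomial theorem inverts the matrix of concomitants. A variant with Mellin transforms proves the on-shell relations directly, with a closed formula for the de Rham matrix.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $I_0$ and $K_0$ be the modified Bessel functions of order zero. The on-shell Bessel moments
\[
\IKM(a,b;c):=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^c\dd t
\]
evaluate a family of Feynman diagrams in two space-time dimensions. On numerical evidence, Broadhurst and Roberts \cite{BR} predicted that the period matrix
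\[
\mathbf P_m:=\Big((-1)^{b-1}\pi^{a-\frac{m+3}2}\IKM(a,m+2-a;2b-1)\Big)_{1\le a,b\le\lfloor\frac{m+1}2\rfloor}
\]
obeys $\mathbf P_m\mathbf D_m\mathbf P_m^\T=\mathbf B_m$, where the de Rham matrix $\mathbf D_m$ is rational and the Betti matrix $\mathbf B_m$ is built from Bernoulli numbers.

We know of two proofs. Fres\'an, Sabbah and Yu \cite{FSY} compute intersection pairings for symmetric powers of the Kloosterman connection, and apply their general theory of quadratic relations between periods \cite{FSY0}. Zhou \cite{Z} first proves a stronger relation for Wro\'nskians of off-shell moments, which depend on a parameter $u$, and then lets $u\to1^-$. He determines the constants in that relation from the Broadhurst--Mellit determinant formulae \cite{Z0} and from a local analysis at every finite singular point of Vanhove's differential equation. The Bernoulli numbers come last, from a matrix inversion by induction on $m$.

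In this paper we obtain all these constants at the single point $u=\infty$. In \S\ref{sec:W}, we attach to each off-shell moment a polynomial that records its behavior there. In \S\ref{sec:S}, two computations with these polynomials give Zhou's off-shell theorem. To state it, we fix $m\in\mathbb Z_{>0}$ and write throughout
\[
n:=m+1,\quad h:=\lfloor m/2\rfloor,\quad h':=\lfloor n/2\rfloor=m-h,\quad \varepsilon:=n-2h',\quad D:=\frac{\mathrm d}{\mathrm du},\quad\vartheta:=uD.
\]
For $0<u<(n-2h)^2$, that is, on $(0,1)$ for even $m$ and on $(0,4)$ for odd $m$, put
\begin{align*}
\sI_a(u)&:=\pi^{a-\frac n2}\int_0^\infty I_0(\sqrt ut)[I_0(t)]^a[K_0(t)]^{n-a}t\dd t&&(0\le a\le h),\\
\sK_a(u)&:=\pi^{a-1-\frac n2}\int_0^\infty K_0(\sqrt ut)[I_0(t)]^a[K_0(t)]^{n-a}t\dd t&&(0\le a\le h'),
\end{align*}
and
\begin{equation}\label{eq:F}
(\F_1,\dots,\F_m):=\Big(\frac{\sI_0+n\sK_1}{n+1},\ \sI_1,\dots,\sI_h,\ \sK_2,\dots,\sK_{h'}\Big).
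\end{equation}
Vanhove's operator \cite{V}, in the explicit form that comes from Verrill's recursion \cite{Ve}, is
\begin{equation}\label{eq:VL}
\VL=\sum_{j=0}^m\ell_j(u)D^j:=\sum_{k=0}^{h+1}u^{1-k}Q_k(\vartheta+1-k),
\end{equation}
where $Q_0(z):=z^m$ and
\begin{equation}\label{eq:Q}
Q_k(z):=\sum_\alpha z^{n-\alpha_1}\prod_{j=1}^k\alpha_j(\alpha_j-n-1)(z+j)^{\alpha_j-\alpha_{j+1}}\qquad(k\ge1).
\end{equation}
The sum runs over $\alpha_1,\dots,\alpha_k\in\{1,\dots,n\}$ with $\alpha_{j+1}\le\alpha_j-2$ for $j<k$, and $\alpha_{k+1}:=1$. It is empty for $k>h+1$.

\begin{theorem}[Off-shell quadratic relations {\cite[Theorem 1.1]{Z}}]\label{thm:off}
Set $\LL(u):=u^{h'}\prod_{r=0}^h[u-(n-2r)^2]$. For $0<u<(n-2h)^2$, the Wro\'nskian matrix $\mathbf W_m(u):=(D^{j-1}\F_k(u))_{1\le j,k\le m}$ satisfies
\begin{gather}
\det\mathbf W_m(u)=\frac{(-1)^{\lfloor m/4\rfloor}\prod_{j=0}^{m-1}j!}{(m+2)\,2^{m(m-1)/2}}\,\frac1{|\LL(u)|^{m/2}},\label{eq:det}\\
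\mathbf W_m(u)\mathbf S_m\mathbf W_m^\T(u)=\frac{[\mathbf V_m(u)]^{-1}}{|\LL(u)|}.\label{eq:off}
\end{gather}
Here $\mathbf V_m=(-1)^{m+1}\mathbf V_m^\T\in\mathbb Q(u)^{m\times m}$ is upper-left triangular, and is given in terms of the polynomials $\ell_k\in\mathbb Z[u]$ by
\begin{equation}\label{eq:V}
(\mathbf V_m(u))_{a,b}:=\sum_{k=a+b-1}^m(-1)^{a+k+m+1}\binom{k-a}{b-1}\frac{D^{k-a-b+1}\ell_k(u)}{\LL(u)}.
\end{equation}
With the abbreviations
\[
\chi(j):=\cos\frac{\pi j}2,\quad\mu_r:=(-1)^r\binom nr,\quad\nu_a:=1+n\delta_{a,0},\quad\eta_{r,b}:=\binom rb-(-1)^b\binom{n-r}b,
\]
the entries of $\mathbf S_m=(-1)^{m+1}\mathbf S_m^\T\in\mathbb Q^{m\times m}$ are
\begin{align}
(\mathbf S_m)_{a+1,b+1}&:=\frac{2^m}{n!}\nu_a\nu_b\,\chi(\varepsilon+a-b)\sum_{r=0}^h\mu_r\binom ra\binom rb&&(0\le a,b\le h),\label{eq:SA}\\
(\mathbf S_m)_{a+1,h+b}&:=\frac{2^m}{n!}\nu_a\,\chi(\varepsilon+a-b+1)\sum_{r=0}^h\mu_r\binom ra\eta_{r,b}&&(0\le a\le h,\ 2\le b\le h'),\label{eq:SB}\\
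(\mathbf S_m)_{h+a,h+b}&:=(\varepsilon-1)\frac{(-4)^{h'}}{(h'!)^2}\chi(a-1)\chi(b-1)\binom{h'}a\binom{h'}b&&(2\le a,b\le h').\label{eq:SD}
\end{align}
\end{theorem}

Only the notation differs from that of \cite{Z}.\footnote{Zhou's summation index is $s=h+1-r$. To compare the formulae, use $\frac1{a!(n-a)!}\binom{n-a}{n-r}=\frac1{n!}\binom nr\binom ra$ and $\prod_{j<m}j!=n\,(n!)^m/\prod_{j=1}^nj^j$. When they do not vanish, $\chi(\varepsilon+a-b)=(-1)^{\lfloor(a+1)/2\rfloor+\lfloor(b+1-\varepsilon)/2\rfloor}$ and $\chi(\varepsilon+a-b+1)=(-1)^{n+am+\lfloor(a+1-\varepsilon)/2\rfloor+\lfloor(b-1+\varepsilon)/2\rfloor}$.} In \S\ref{sec:BR}, we specialize to $u=1$, with the following outcome.

\begin{theorem}[Broadhurst--Roberts quadratic relations {\cite[Theorem 1.2]{Z}}]\label{thm:on}
For every $m\ge3$, we have
\begin{equation}\label{eq:on}
\mathbf P_{m-2}\mathbf D_{m-2}\mathbf P_{m-2}^\T=\mathbf B_{m-2},
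\end{equation}
where $\mathbf D_{m-2}=(-1)^{m+1}\mathbf D_{m-2}^\T$ and $\mathbf B_{m-2}=(-1)^{m+1}\mathbf B_{m-2}^\T$ are rational matrices of size $h'-1$. The de Rham matrix is upper-left triangular, and
\begin{equation}\label{eq:D}
(\mathbf D_{m-2})_{a,b}:=\lim_{u\to1^-}\frac{|\LL(u)|\big((\bm\beta_m^{-1})^\T\mathbf V_m(u)\bm\beta_m^{-1}\big)_{h'+a,h'+b}}{4(m+2)(-1)^{h'-1}}.
\end{equation}
Here, with $1/l!=0$ for $l<0$, the matrix $\bm\beta_m\in\mathbb Z^{m\times m}$ has entries
\begin{align*}
(\bm\beta_m)_{j,b}&:=(-4)^{j-1}\frac{(j-1)!}{(b-j)!}\binom{j-1}{b-j}&&(1\le j\le h'),\\
(\bm\beta_m)_{h'+j,b}&:=2(-4)^{j-1}\frac{(j-1)!}{(b-j-1)!}\binom j{b-j}&&(1\le j\le h).
\end{align*}
The Betti matrix is
\begin{equation}\label{eq:B}
\begin{split}
(\mathbf B_{m-2})_{a,b}:={}&\frac{(\mathbf S_m^{-1})_{a+h+1,b+h+1}-(\mathbf S_m^{-1})_{a+1,b+h+1}-(\mathbf S_m^{-1})_{a+h+1,b+1}}{4(m+2)(-1)^{h'-1}}\\
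={}&\frac{(-1)^{a+1+\lfloor(m-a-b)/2\rfloor}}{2^{m+1}}\,\frac{(m-a)!\,(m-b)!}{(m+1-a-b)!}\,\mathsf B_{m+1-a-b},
\end{split}
\end{equation}
where $t/(e^t-1)=\sum_{k\ge0}\mathsf B_kt^k/k!$.
\end{theorem}

A reader who wants only \eqref{eq:on}, with the Bernoulli matrix and an explicit rational de Rham matrix, may go straight from Lemma \ref{lm:sym} to \S\ref{subsec:Mellin}. The independent one-page argument given there also yields a closed formula for the de Rham matrix, which we have not seen in the literature.

Several ingredients are due to others, although we prove each of them. The facts about $\VL$ in \S\ref{subsec:Vanhove} are found in \cite[\S9]{V}, \cite[Lemma 4.2]{Z0} and \cite[\S2.1]{Z}. The recursion in Lemma \ref{lm:sym} is that of Bronstein--Mulders--Weil \cite{BMW} and Borwein--Salvy \cite{BS}. The passage to $u=1$ in \S\ref{subsec:on} follows \cite[\S2.2, \S4.1]{Z}, and the auxiliary polynomials in \S\ref{subsec:inv} are modeled on the sum rules in \cite[\S2.3]{Z}. B\"onisch, Fischbach, Klemm, Nega and Safari \cite{BFKNS} observed that gamma functions govern these Feynman diagrams at large momentum, and Iritani \cite{I} proved their formula; Proposition \ref{prop:symbol} is an elementary statement of this type. Quadratic relations among the solutions of Vanhove's equation also follow from Griffiths transversality \cite{BDFKN}. Our contribution is to compute the behavior at infinity for the whole basis \eqref{eq:F}, and to derive both theorems from it. The only facts about special functions that we quote are the classical ones listed at the start of \S\ref{sec:W}, together with Euler's formulae for $\Gamma(z)\Gamma(1-z)$ and $\zeta(2k)$.

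\section{$\mathbf W$ at infinity}\label{sec:W}

In \S\ref{subsec:Vanhove}, we show that $|\LL|\mathbf W_m^\T\mathbf V_m\mathbf W_m$ is a constant matrix. In \S\ref{subsec:symbol}, we evaluate it as $u\to-i\infty$.

We use the variable $x=t^2/4$, and write
\[
I(x):=I_0(2\sqrt x),\quad K(x):=K_0(2\sqrt x),\quad y_a:=I^aK^{n-a},\quad\theta:=x\frac{\mathrm d}{\mathrm dx},\quad\lambda(x):=-\gamma-\frac{\log x}2,
\]
where $\gamma$ is Euler's constant. The following facts are in \cite[\S3.71, \S7.23, \S13.21]{W}.
\begin{itemize}
\item Both $I$ and $K$ solve $\theta^2w=xw$, and $t[I_0'(t)K_0(t)-I_0(t)K_0'(t)]=1$.
\item The functions $I-1$ and $K-\lambda I$ are entire, and vanish at $x=0$.
\item As $x\to\infty$ with $|\arg x|\le\frac{7\pi}8$, we have $I=O(|x^{-1/4}e^{2\sqrt x}|)$ and $K=O(|x^{-1/4}e^{-2\sqrt x}|)$.
\item For $\operatorname{Re}s>0$, we have $2\int_0^\infty K(x)x^{s-1}\dd x=\Gamma(s)^2$.
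\end{itemize}

\subsection{Vanhove operators and their concomitants}\label{subsec:Vanhove}

Let $R_0(z):=z^{n+1}$. For $k\ge1$, with $\alpha$ as in \eqref{eq:Q} and $c_\alpha:=\prod_{j=1}^k\alpha_j(\alpha_j-n-1)$, let
\begin{equation}\label{eq:R}
R_k(z):=\frac{Q_k(z)}{\prod_{j=1}^{k-1}(z+j)^2}=\sum_\alpha c_\alpha\,z^{n-\alpha_1}(z+k)^{\alpha_k-1}\prod_{j=1}^{k-1}(z+j)^{\alpha_j-\alpha_{j+1}-2}.
\end{equation}
Each summand has degree $n+1-2k$. We denote the coefficient of $z^{n+1-2k}$ in $R_k$ by $\rho_k$.

\begin{lemma}[Symmetric powers of the Bessel operator]\label{lm:sym}
For $0\le a\le n$, we have
\begin{equation}\label{eq:sym}
\sum_kR_k(-\theta)(x^ky_a)=0.
\end{equation}
Moreover, $R_k(-z-k)=(-1)^mR_k(z)$ and $\sum_k\rho_ku^{n-k}=\LL(u)$.
\end{lemma}

\begin{proof}
Define $L_0:=1$, $L_1:=\theta$ and $L_{j+1}:=\theta L_j+j(j-n-1)xL_{j-1}$. If $\theta^2w=xw$, then by induction $L_jw^n=n(n-1)\cdots(n-j+1)w^{n-j}(\theta w)^j$. Thus $L_{n+1}$ annihilates $(cI+K)^n$ for every constant $c$, and hence each $y_a$. Unfolding the recursion, and then using $x\theta=(\theta-1)x$, we get
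\[
L_{n+1}=\theta^{n+1}+\sum_{k\ge1}\sum_\alpha c_\alpha\,\theta^{n-\alpha_1}x\,\theta^{\alpha_1-\alpha_2-2}x\cdots x\,\theta^{\alpha_k-1}=(-1)^{n+1}\sum_{k\ge0}R_k(-\theta)x^k.
\]
This proves \eqref{eq:sym}. The involution $\alpha_j\mapsto n+1-\alpha_{k+1-j}$ preserves $c_\alpha$ and reverses the list of exponents of $z,z+1,\dots,z+k$ in \eqref{eq:R}, which gives the symmetry of $R_k$.

Finally, repeat the first argument for the equation $\theta^2w=w$, whose solutions are spanned by $x^{\pm1}$. It shows that the monic operator $\sum_k\rho_k\theta^{n+1-2k}$ annihilates $x^{n-2r}$ for $0\le r\le n$, so it equals $\prod_{r=0}^n(\theta-n+2r)$. Therefore $\sum_k\rho_ku^{-k}=\prod_{r=0}^h[1-(n-2r)^2/u]$.
\end{proof}

Let $\Delta:=DuD$. Testing on powers of $u$, one sees that
\begin{equation}\label{eq:Delta}
\Delta^j=D^ju^jD^j=[(\vartheta+1)\cdots(\vartheta+j)]^2u^{-j}.
\end{equation}
Since $u^{1-k}(\vartheta+1-k)=\vartheta u^{1-k}$, we may rewrite \eqref{eq:VL} as
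\begin{equation}\label{eq:VL2}
\VL=\sum_{k\ge0}Q_k(\vartheta)u^{1-k}=\vartheta^mu+\sum_{k\ge1}R_k(\vartheta)\Delta^{k-1}.
\end{equation}

\begin{proposition}[Vanhove's differential equation]\label{prop:ode}
We have $\ell_j\in\mathbb Z[u]$ and $\ell_m=\LL$. The formal adjoint of $\VL$ is $\VL^*=(-1)^m\VL$, and $\VL\F_j=0$ for $1\le j\le m$.
\end{proposition}

\begin{proof}
By \eqref{eq:VL2}, the $\ell_j$ lie in $\mathbb Z[u]$, and $\ell_m=\sum_k\rho_ku^{n-k}=\LL$. Each $Q_k$ has the same symmetry as $R_k$, and $\vartheta^*=-\vartheta-1$. Hence
\[
[Q_k(\vartheta)u^{1-k}]^*=u^{1-k}Q_k(-\vartheta-1)=(-1)^mu^{1-k}Q_k(\vartheta+1-k).
\]

Let $Z$ be $I(ux)$ or $K(ux)$. Then $\vartheta^jZ=\theta^jZ$, $\Delta Z=xZ$ and $uxZ=\theta^2Z$, so $\VL(xZ)=\sum_kx^kR_k(\theta)Z$ by \eqref{eq:VL2}. We multiply by $y_a\dd x/x$ and integrate by parts. By \eqref{eq:sym}, only boundary terms remain. For the moments in \eqref{eq:F}, those at $x=\infty$ vanish by exponential decay. At $x=0$, every term with a factor $x$ vanishes, and this includes all the terms that contain $\theta^jZ$ with $j\ge2$. We are left with
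\[
\VL\int_0^\infty Zy_a\dd x=(-1)^m\lim_{x\to0^+}\big(Z\cdot\theta^ny_a-\theta Z\cdot\theta^{n-1}y_a\big).
\]
In this limit we may replace $y_a$ by $\lambda^{n-a}$, and $Z$ by $1$ or $\lambda(ux)$. As $\theta\lambda=-\frac12$, the right-hand side is $-2^{-n}n!\,\delta_{a,0}$ for $Z=I(ux)$, and $2^{-n}(n-1)!\,\delta_{a,1}$ for $Z=K(ux)$, $a\ge1$. The two non-zero values cancel in $\sI_0+n\sK_1$.
\end{proof}

Lagrange's bilinear concomitant of $\VL$ is
\begin{equation}\label{eq:conc}
[f,g]:=\sum_{j=1}^m\sum_{a=1}^j(-1)^{j-a}D^{a-1}f\cdot D^{j-a}(\ell_jg).
\end{equation}
Its derivative telescopes to
\begin{equation}\label{eq:Lagrange}
D[f,g]=g\VL f-f\VL^*g=g\VL f-(-1)^mf\VL g.
\end{equation}
We note that a bilinear differential expression in $f$ and $g$ is determined by its derivative, as one sees by taking $f$ with compact support.

\begin{corollary}[Constancy of concomitants]\label{cor:const}
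We have $\mathbf V_m^\T=(-1)^{m+1}\mathbf V_m$. On the interval $0<u<(n-2h)^2$, the matrix
\begin{equation}\label{eq:Gram}
|\LL|\mathbf W_m^\T\mathbf V_m\mathbf W_m=(-1)^{h'}\big([\F_j,\F_k]\big)_{1\le j,k\le m}
\end{equation}
is constant.
\end{corollary}

\begin{proof}
By the Leibniz rule, $[f,g]=(-1)^{m+1}\LL\sum_{a,b}(\mathbf V_m)_{a,b}D^{a-1}f\cdot D^{b-1}g$. Since $|\LL|=(-1)^{h+1}\LL$ on our interval, this gives \eqref{eq:Gram}. By \eqref{eq:Lagrange}, each $[\F_j,\F_k]$ is constant. Also by \eqref{eq:Lagrange}, the expression $[f,g]+(-1)^m[g,f]$ has zero derivative for all $f$ and $g$, so it vanishes.
\end{proof}

\subsection{Off-shell Bessel moments at large momenta}\label{subsec:symbol}

Put $\tau:=\frac{\log u}{2\pi}$ and $\partial:=\mathrm d/\mathrm d\tau=2\pi\vartheta$. The function
\[
G(w):=2\int_0^\infty K(x)e^{w\lambda(x)/\pi}\dd x=e^{-\gamma w/\pi}\,\Gamma\Big(1-\frac w{2\pi}\Big)^2
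\]
is holomorphic near $w=0$, with $G(0)=1$. Euler's reflection formula gives
\begin{equation}\label{eq:H}
H(w):=G(w)G(-w)=\frac{w^2}{2-2\cos w}.
\end{equation}
Power series in $\partial$ act on polynomials in $\tau$. We say that $f$ has the \emph{symbol} $p\in\mathbb C[\tau]$ if $f$ continues analytically from $(0,1)$ to the lower half-plane, and
\begin{equation}\label{eq:symbol}
uf(u)=\pi^{(m-1)/2}\,G(\partial)p(\tau)+O(|u|^{-1/2})
\end{equation}
as $u\to\infty$ with $|\arg u+\frac\pi2|\le\frac\pi4$. By Cauchy's estimates, we may then apply any power of $\vartheta$ to \eqref{eq:symbol} on the ray $\arg u=-\frac\pi2$, with the same error term.

\begin{proposition}[Symbols of off-shell moments]\label{prop:symbol}
Let $\nabla p(\tau):=i[p(\tau+i)-p(\tau)]$. Then $\sK_a$ has the symbol $\tau^{n-a}$ for $0\le a\le h'$, and $\sI_a$ has the symbol $\nabla\tau^{n-a}$ for $0\le a\le h$.
\end{proposition}

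\begin{proof}
As $2a\le n$, the function $y_a$ is bounded at infinity in the sector $|\arg x|\le\frac{7\pi}8$. Together with its behavior at $x=0$, this shows that $y_a(x)=\lambda(x)^{n-a}+O(|x|^{1/2})$ in the whole sector. For $u>0$, we have
\[
u\sK_a(u)=2\pi^{a-1-\frac n2}\int_0^\infty K(x)\,y_a(x/u)\dd x.
\]
If we integrate along the ray $\arg x=\frac12\arg u$ instead, this formula continues $\sK_a$ analytically to $|\arg u|\le\frac{7\pi}4$. Replacing $y_a(x/u)$ by $\lambda(x/u)^{n-a}=[\pi\tau+\lambda(x)]^{n-a}$ costs $O(|u|^{-1/2})$, uniformly in $\arg u$. We then turn the ray back to the positive axis, and obtain
\[
u\sK_a(u)=\pi^{\frac n2-1}\cdot2\int_0^\infty K(x)\Big[\tau+\frac{\lambda(x)}\pi\Big]^{n-a}\dd x+O(|u|^{-1/2}),\qquad|\arg u|\le\frac{7\pi}4.
\]
By Taylor's formula, this is \eqref{eq:symbol} with $p=\tau^{n-a}$.

If $a\le h$, then $y_a=O(e^{-2\sqrt x})$ as $x\to+\infty$. The integral $\int_0^\infty K(ux)y_a(x)\dd x$ therefore converges for $0<|u|<1$, whatever the argument of $u$. From $K(e^{2\pi i}x)=K(x)-\pi iI(x)$, we get
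\[
\sI_a(u)=i\big[\sK_a(e^{2\pi i}u)-\sK_a(u)\big].
\]
The integral defining $\sI_a$ converges throughout the lower half-plane if we take it along the ray $\arg x=-\frac12(\pi+\arg u)$ for $|u|<1$; beyond that disk, the continuation is supplied by the last identity, because the rotated formula for $\sK_a$ converges for all $|\arg u|<2\pi$. For $|\arg u+\frac\pi2|\le\frac\pi4$, the estimate above applies to both terms. Since $u\mapsto e^{2\pi i}u$ sends $\tau$ to $\tau+i$, the symbol of $\sI_a$ is $\nabla\tau^{n-a}$.
\end{proof}

The symbols of $\F_1,\dots,\F_m$ are therefore
\begin{equation}\label{eq:p}
(p_1,\dots,p_m):=\Big(\frac{\nabla\tau^n+n\tau^{n-1}}{n+1},\ \nabla\tau^{n-1},\dots,\nabla\tau^{n-h},\ \tau^{m-1},\dots,\tau^{h+1}\Big).
\end{equation}
All of them lie in the space $\mathcal P$ of polynomials of degree less than $m$. For $p,q\in\mathcal P$, define
\[
\langle p,q\rangle:=\sum_{j=0}^{m-1}(-1)^j\,\partial^{m-1-j}p\cdot\partial^jq.
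\]
The derivative of this sum telescopes to zero. So $\langle p,q\rangle$ is a number, and $\langle\partial p,q\rangle=-\langle p,\partial q\rangle$.

\begin{proposition}[Concomitants from symbols]\label{prop:key}
For $1\le j,k\le m$, we have
\begin{equation}\label{eq:key}
[\F_j,\F_k]=2^{1-m}\langle H(\partial)p_j,p_k\rangle.
\end{equation}
\end{proposition}

\begin{proof}
The summand $Q_l(\vartheta)u^{1-l}$ of $\VL$ is a linear combination of the operators $u^{s+1-l}D^s$. Its contribution to \eqref{eq:conc} is thus $u^{-l}$ times a bilinear form, with constant coefficients, in the $\vartheta$-derivatives of $uf$ and $ug$. For $l=0$, the contribution is
\[
\sum_{s=0}^{m-1}(-1)^s\,\vartheta^{m-1-s}(uf)\cdot\vartheta^s(ug),
\]
because this sum has the required derivative $g\vartheta^m(uf)-(-1)^mf\vartheta^m(ug)$. Now take $f=\F_j$, $g=\F_k$, and let $u\to-i\infty$. By \eqref{eq:symbol}, the terms with $l\ge1$ tend to zero. The constant $[\F_j,\F_k]$ therefore equals $\pi^{m-1}(2\pi)^{1-m}\langle G(\partial)p_j,G(\partial)p_k\rangle$. As $\partial$ is skew-adjoint, \eqref{eq:H} finishes the proof.
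\end{proof}

\section{$\mathbf S$ algebra}\label{sec:S}

What remains of Theorem \ref{thm:off} concerns only the polynomials \eqref{eq:p}. We compute their determinant in \S\ref{subsec:det}, and invert their Gram matrix in \S\ref{subsec:inv}.

\subsection{Wro\'nskian determinants}\label{subsec:det}

\begin{proposition}[Determinant of $\mathbf W_m$]\label{prop:det}
The polynomials $p_1,\dots,p_m$ form a basis of $\mathcal P$, and \eqref{eq:det} holds.
\end{proposition}

\begin{proof}
Let $\mathbf C$ be the matrix of coefficients of $p_1,\dots,p_m$ with respect to $1,\tau,\dots,\tau^{m-1}$. The last $h'-1$ symbols are the monomials $\tau^{h+1},\dots,\tau^{m-1}$ in reverse order, so
\[
\det\mathbf C=\frac{(-1)^{\binom{h'-1}2}}{n+1}\det\left(i^{\,n+1-a-j}\binom{n-a}j\right)_{0\le j,a\le h}=\frac{(-1)^{\binom{h'-1}2}\,i^{(n+1)(h+1)}}{m+2}\neq0.
\]
Here the Vandermonde determinant $\det\binom{n-a}j=(-1)^{h(h+1)/2}$ has canceled the contribution of $i^{-a-j}$.

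By \eqref{eq:V}, the matrix $\mathbf V_m$ is upper-left triangular with anti-diagonal entries $\pm1$. Corollary \ref{cor:const} thus shows that $\Lambda:=|\LL|^{m/2}\det\mathbf W_m$ is constant. We continue both factors into the lower half-plane, and let $u\to-i\infty$. First,
\[
|\LL|^{m/2}=u^{mh'/2}\prod_{r=0}^h[(n-2r)^2-u]^{m/2}\quad\text{continues to a function}\quad\sim i^{m(h+1)}u^{mn/2}.
\]
Second, $G(\partial)$ has determinant $1$ on $\mathcal P$, so \eqref{eq:symbol} gives
\[
u^{mn/2}\det\mathbf W_m=\det\big(\vartheta^{j-1}(u\F_k)\big)_{1\le j,k\le m}\longrightarrow2^{-m(m-1)/2}\det\mathbf C\prod_{j=0}^{m-1}j!.
\]
The product is the constant in \eqref{eq:det}, because $n(h+1)+\binom{h'-1}2\equiv\binom h2\equiv\lfloor m/4\rfloor\pmod2$ both for $m=2h$ and for $m=2h+1$.
\end{proof}

\subsection{Inversion by the binomial theorem}\label{subsec:inv}

We write $p\otimes q$ for the polynomial $p(\sigma)q(\tau)$, and put
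\[
\Omega(\sigma,\tau):=\frac{2(\tau-\sigma)^n-(\tau-\sigma+i)^n-(\tau-\sigma-i)^n}{n!}=H(\partial_\sigma)^{-1}\frac{(\tau-\sigma)^{m-1}}{(m-1)!}.
\]
Since $H$ is even, Taylor's formula shows that $\Omega$ is a reproducing kernel:
\begin{equation}\label{eq:repr}
\langle H(\partial)p,\Omega(\cdot,\tau)\rangle=\sum_{j=0}^{m-1}p^{(j)}(\sigma)\frac{(\tau-\sigma)^j}{j!}=p(\tau)\qquad(p\in\mathcal P).
\end{equation}

\begin{proposition}[Expansion of the reproducing kernel]\label{prop:kernel}
With $\mathbf S_m$ as in \eqref{eq:SA}--\eqref{eq:SD}, we have
\begin{equation}\label{eq:kernel}
(-1)^{h'}2^{m-1}\Omega=\sum_{j,k=1}^m(\mathbf S_m)_{j,k}\,p_j\otimes p_k.
\end{equation}
\end{proposition}

\begin{proof}
For $0\le r\le n$, let $q_r(\tau):=\tau^{n-r}(\tau-i)^r-\tau^r(\tau+i)^{n-r}$. Four applications of the binomial theorem give
\begin{equation}\label{eq:binom}
\begin{split}
\sum_{r=0}^n\mu_r\,q_{n-r}\otimes q_r={}&[(\sigma-i)\tau-\sigma(\tau-i)]^n-[(\sigma-i)(\tau+i)-\sigma\tau]^n\\
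&-[\sigma\tau-(\sigma+i)(\tau-i)]^n+[\sigma(\tau+i)-(\sigma+i)\tau]^n=(-i)^nn!\,\Omega.
\end{split}
\end{equation}
To pass to the basis \eqref{eq:p}, define
\[
X_r^\pm:=\sum_{a=0}^h(\pm i)^a\binom ra\nu_ap_{a+1}\quad(0\le r\le h),\qquad Y_r^\pm:=\sum_{b=2}^n(\pm i)^{b-1}\eta_{r,b}\,\tau^{n-b}\quad(0\le r\le n).
\]
Then $iq_r=n\tau^{n-1}+Y_r^-$ and $Y_{n-r}^\mp=Y_r^\pm$. Furthermore,
\begin{equation}\label{eq:XY}
X_r^-=\nabla[\tau^{n-r}(\tau-i)^r]+n\tau^{n-1}=-iq_r+n\tau^{n-1}=-Y_r^-\qquad(0\le r\le h).
\end{equation}
The degree of $\Omega$ is $n-2$, so we may discard from \eqref{eq:binom} all the terms of degree $n-1$ in either variable. This leaves $(-i)^nn!\,\Omega=-\sum_{r=0}^n\mu_rY_r^+\otimes Y_r^-$. By \eqref{eq:XY}, the part of the right-hand side with $r\le h$ equals
\[
T(\sigma,\tau):=\sum_{r=0}^h\mu_r\big(X_r^+\otimes X_r^-+X_r^+\otimes Y_r^-+Y_r^+\otimes X_r^-\big).
\]
The part with $r\ge n-h$ equals $(-1)^nT(\tau,\sigma)$. For even $n$, there is also a middle term $r=h'$. Since $(-1)^{h'}i^n=i^\varepsilon$, we find that
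\[
(-1)^{h'}2^{m-1}\Omega=\frac{2^{m-1}}{n!}\Big[i^\varepsilon T(\sigma,\tau)+i^{-\varepsilon}T(\tau,\sigma)+(\varepsilon-1)\mu_{h'}Y_{h'}^+\otimes Y_{h'}^-\Big].
\]

Now insert the definitions of $X_r^\pm$ and $Y_r^\pm$, recalling that $\tau^{n-b}=p_{h+b}$ for $2\le b\le h'$. The products $X\otimes X$ give \eqref{eq:SA}. The middle term gives \eqref{eq:SD}, because $Y_{h'}^\pm=2\sum_{b=2}^{h'}\chi(b-1)\binom{h'}b\tau^{n-b}$ when $n$ is even. The products $X\otimes Y$ give $p_{a+1}\otimes\tau^{n-b}$ times the right-hand side of \eqref{eq:SB}, for $2\le b\le n$. The products $Y\otimes X$ give the transposed terms, multiplied by $(-1)^n$.

It remains to show that the right-hand side of \eqref{eq:SB} vanishes for $b>h'$. In that case $\binom rb=0$ for $r\le h$, and $\binom{n-r}b=0$ for $r>h$. So the sum in \eqref{eq:SB} is $\pm\sum_{r=0}^n\mu_r\binom ra\binom{n-r}b$, which up to sign is the coefficient of $\xi^a\zeta^b$ in $[(1+\zeta)-(1+\xi)]^n$. This coefficient is zero unless $a+b=n$, and then $\chi(\varepsilon+a-b+1)=0$.
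\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:off}]
Apply $\langle H(\partial)p_l,\cdot\rangle$ to \eqref{eq:kernel} in the variable $\sigma$. By \eqref{eq:repr} and \eqref{eq:key}, the result is $p_l=(-1)^{h'}\sum_{j,k}[\F_l,\F_j](\mathbf S_m)_{j,k}\,p_k$. As the $p_k$ form a basis, we conclude that
\begin{equation}\label{eq:Sinv}
\mathbf S_m^{-1}=(-1)^{h'}\big([\F_j,\F_k]\big)_{1\le j,k\le m}=|\LL|\mathbf W_m^\T\mathbf V_m\mathbf W_m,
\end{equation}
which is equivalent to \eqref{eq:off}. The other assertions are in Proposition \ref{prop:ode}, Corollary \ref{cor:const} and Proposition \ref{prop:det}.
\end{proof}

\section{Broadhurst--Roberts quadratic relations}\label{sec:BR}

In \S\ref{subsec:on}, we prove Theorem \ref{thm:on} from \eqref{eq:key}. The results of \S\ref{sec:S} enter only through the first line of \eqref{eq:B}. In \S\ref{subsec:Mellin}, which is not needed for either theorem, we give the direct on-shell argument announced in the introduction.

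\subsection{Bernoulli numbers and the on-shell limit}\label{subsec:on}

Let $m\ge3$, and put $f_a:=\sI_a-\sK_{a+1}=\F_{a+1}-\F_{a+h+1}$ for $1\le a<h'$.

\begin{proposition}[Bernoulli numbers as concomitants]\label{prop:Bern}
For $1\le a,b<h'$, let $k:=m+1-a-b$ and
\begin{equation}\label{eq:Bab}
B_{a,b}:=\frac{(-1)^a(m-a)!\,(m-b)!}{2^{m+1}}\,\frac{i^k\mathsf B_k}{k!}.
\end{equation}
Then $[\sI_a,\sI_b]=0$ and $[f_a,f_b]=-4(m+2)B_{a,b}$. Both lines of \eqref{eq:B} are equal to $B_{a,b}$.
\end{proposition}

\begin{proof}
We have $k\ge2$, so $\mathsf B_k=0$ unless $k$ is even. Hence $B_{a,b}$ is the second line of \eqref{eq:B}. Put
\[
E(w):=\frac{iw}{e^{iw}-1}=\sum_{j\ge0}\frac{i^j\mathsf B_j}{j!}w^j,\qquad\text{so that}\qquad H(w)=E(w)E(-w)=E(w)-wE'(w)
\]
and $\nabla=-\partial/E(\partial)$. In terms of $\omega:=\tau^{m-1}/(m-1)!$, the symbols of $\sK_{a+1}$ and $\sI_a$ are
\[
(m-a)!\,\partial^{a-1}\omega\qquad\text{and}\qquad-\frac{n-a}{E(\partial)}\,(m-a)!\,\partial^{a-1}\omega.
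\]
Since $\langle\omega,q\rangle=q(0)$, the number $\langle\phi(\partial)\omega,\psi(\partial)\omega\rangle$ is the coefficient of $w^{m-1}$ in $\phi(-w)\psi(w)$. By \eqref{eq:key}, the four concomitants
\[
[\sI_a,\sI_b],\qquad[\sI_a,\sK_{b+1}],\qquad[\sK_{a+1},\sI_b],\qquad[\sK_{a+1},\sK_{b+1}]
\]
are thus $2^{1-m}(-1)^{a-1}(m-a)!\,(m-b)!$ times the coefficients of $w^k$ in
\[
(n-a)(n-b),\qquad-(n-a)E(w),\qquad-(n-b)E(-w),\qquad E(w)-wE'(w).
\]
Their values are $0$, $4(n-a)B_{a,b}$, $4(n-b)B_{a,b}$ and $4(k-1)B_{a,b}$. As $(k-1)-(n-a)-(n-b)=-(m+2)$, we obtain $[f_a,f_b]$. The first line of \eqref{eq:B} now follows from \eqref{eq:Sinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:on}]
By \eqref{eq:Delta} and the Leibniz rule, $\bm\beta_m$ sends the column $(D^{j-1}f(1))_{1\le j\le m}$ to the column with coordinates
\begin{equation}\label{eq:coord}
(-4\Delta)^{j-1}f(1)\quad(1\le j\le h'),\qquad\text{followed by}\qquad2D(-4\Delta)^{j-1}f(1)\quad(1\le j\le h).
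\end{equation}
The orders of these differential operators form a permutation of $0,\dots,m-1$. So $\bm\beta_m$ is invertible, and the column of $\bm\beta_m^{-1}$ that belongs to a coordinate of order $d$ begins with $d$ zeros. The matrix $\LL\mathbf V_m$ has entries in $\mathbb Z[u]$, and it is upper-left triangular with anti-diagonal entries $\pm\LL$. Consequently,
\[
\mathbf U:=\lim_{u\to1^-}|\LL(u)|(\bm\beta_m^{-1})^\T\mathbf V_m(u)\bm\beta_m^{-1}=(-1)^{m+1}\mathbf U^\T
\]
is a rational matrix, and an entry of $\mathbf U$ vanishes if the orders of its two coordinates add up to at least $m$. This proves that \eqref{eq:D} is rational and upper-left triangular, with the stated symmetry. If $m$ is even, then $\LL(1)=0$, so an entry also vanishes if the orders add up to $m-1$. In that case, the last row and the last column of $\mathbf U$ are zero.

For $1\le a<h'$, the function
\[
f_a(u)=\pi^{a-\frac n2}\int_0^\infty\big\{I_0(\sqrt ut)K_0(t)-K_0(\sqrt ut)I_0(t)\big\}[I_0(t)]^a[K_0(t)]^{m-a}t\dd t
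\]
is smooth on $(0,4)$. The operator $4\Delta$ multiplies the expression in braces by $t^2$. At $u=1$, this expression vanishes, and its image under $2D$ equals $1$. Hence the first $h'$ coordinates \eqref{eq:coord} of $f_a$ are zero, and the next $h'-1$ form the $a$-th row of $\mathbf P_{m-2}$. If $m$ is even, there is one more coordinate, which meets only the zero row and column of $\mathbf U$. Evaluating the constant $(-1)^{h'}[f_a,f_b]$ at $u=1$ by \eqref{eq:Gram}, we therefore get
\[
(-1)^{h'}[f_a,f_b]=4(m+2)(-1)^{h'-1}\big(\mathbf P_{m-2}\mathbf D_{m-2}\mathbf P_{m-2}^\T\big)_{a,b}.
\]
By Proposition \ref{prop:Bern}, this is \eqref{eq:on}. The symmetry of $\mathbf B_{m-2}$ follows from that of $\mathbf D_{m-2}$.
\end{proof}

\subsection{A closed form for de Rham matrices}\label{subsec:Mellin}

The Mellin transform turns \eqref{eq:sym} into a self-adjoint difference equation. Its concomitant is a periodic function, which is determined by its poles.

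\begin{proposition}[De Rham matrices from recurrence coefficients]\label{prop:Mellin}
For $m\ge2$, the matrix
\begin{equation}\label{eq:Dclosed}
\mathbf D:=\left(\frac{R_{j+k}(-k)}{(-4)^{j+k}}\right)_{1\le j,k\le h}
\end{equation}
satisfies $\mathbf P_{m-1}\mathbf D\mathbf P_{m-1}^\T=\mathbf B_{m-1}$, where $\mathbf B_{m-1}$ is given by the Bernoulli formula in \eqref{eq:B}. It is the only matrix with this property, so $\mathbf D=\mathbf D_{m-1}$.
\end{proposition}

\begin{proof}
For $1\le a\le h$, the function $M_a(z):=\int_0^\infty y_a(x)x^{z-1}\dd x$ is holomorphic for $\operatorname{Re}z>0$. Integration by parts shows that it decays faster than any power of $|z|$ in vertical strips, and that \eqref{eq:sym} becomes
\begin{equation}\label{eq:rec}
\sum_{k\ge1}R_k(z)M_a(z+k)=-z^{n+1}M_a(z).
\end{equation}
This continues $M_a$ to $\mathbb C$, with the same decay, and with poles only at $0,-1,-2,\dots$. Subtracting $\lambda^{n-a}$ from $y_a$ on $0<x<e^{-2\gamma}$, we find that
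\begin{equation}\label{eq:pole}
e^{2\gamma z}M_a(z)=\frac{(n-a)!}{2^{n-a}z^{n-a+1}}+O(1)\qquad(z\to0).
\end{equation}

Fix $1\le a,b\le h$. Put $A_{j,k}(z):=R_{j+k}(z-k)M_a(z+j)M_b(k-z)$, and form the finite sums
\[
\Phi(z):=\sum_{j\ge1,\,k\ge1}A_{j,k}(z),\qquad C(z):=\Phi(z)-z^{n+1}M_a(z)M_b(-z).
\]
By \eqref{eq:rec} for $M_a$, we have $C=\sum_{j\ge1,k\ge0}A_{j,k}$. By \eqref{eq:rec} for $M_b$ and the symmetry $R_k(z-k)=(-1)^{n+1}R_k(-z)$, we also have $C=\sum_{j\ge0,k\ge1}A_{j,k}$. Since $A_{j,k}(z-1)=A_{j-1,k+1}(z)$, it follows that $C(z-1)=C(z)$.

In the strip $|\operatorname{Re}z|\le\frac12$, the function $\Phi$ is holomorphic, and $C$ tends to zero at infinity. The only pole of $C$ there is $z=0$, where \eqref{eq:pole} gives
\[
C(z)=\frac c{z^s}+\Phi(0)+O(z),\qquad s:=n+1-a-b\ge2,\quad c:=(-1)^{n-b}\frac{(n-a)!\,(n-b)!}{2^{2n-a-b}}.
\]
By Liouville's theorem, $C(z)=c\sum_{l\in\mathbb Z}(z+l)^{-s}$. Comparing constant terms at $z=0$, we get
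\[
\sum_{j,k\ge1}R_{j+k}(-k)M_a(j)M_b(k)=c\sum_{l\ne0}\frac1{l^s}=-c\,\frac{(2\pi i)^s\mathsf B_s}{s!}.
\]
Now $M_a(j)=-2(-4)^{-j}\pi^{\frac{n+1}2-a}(\mathbf P_{m-1})_{a,j}$, and $R_{j+k}=0$ for $j+k>h+1$. The left-hand side is thus $4\pi^s(\mathbf P_{m-1}\mathbf D\mathbf P_{m-1}^\T)_{a,b}$. The right-hand side is $4\pi^s(\mathbf B_{m-1})_{a,b}$, by \eqref{eq:Bab} with $n$ in place of $m$.

Uniqueness holds because $\mathbf P_{m-1}$ is invertible, by a classical argument. A non-trivial real linear combination of $y_1,\dots,y_h$ is $y_1$ times a polynomial of degree less than $h$ in the increasing function $I/K$. It has fewer than $h$ sign changes on $(0,\infty)$, so it cannot be orthogonal to all of $1,x,\dots,x^{h-1}$.
\end{proof}

\begin{remark}
For $n=5$, formula \eqref{eq:R} gives $R_2(-1)=45-64+45=26$ and $R_3=-225$. For $n=6$, it gives $R_2(-1)=0$ and $R_3(z)=-1152(2z+3)$. Hence
\[
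\mathbf D_3=\begin{pmatrix}\frac{13}8&\frac{225}{64}\\[2pt]\frac{225}{64}&0\end{pmatrix},\qquad\mathbf D_4=\begin{pmatrix}0&-18\\18&0\end{pmatrix},
\]
in agreement with \cite[Table 2]{Z}. Broadhurst and Roberts \cite[\S5]{BR} also proposed a recursive construction of their de Rham matrices. Its agreement with $\mathbf D_m$ is not part of Theorem \ref{thm:on}, and is left open in \cite{FSY} and \cite{Z}. We do not address it here.
\end{remark}

\end{document}
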